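\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\title{The image and fibres of the gluing map for $G_{2}$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\gtstr}{$G_{2}$-structure}
\newcommand{\gtmfd}{$G_{2}$-manifold}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tv}{\tilde\varphi}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calm}{\mathcal{M}}
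\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Compact \gtmfd s can be built by gluing two asymptotically cylindrical ones,
and Nordstr\"om showed that the resulting map of moduli spaces is a local
diffeomorphism. We determine the image and the fibres of this map for long
necks. Every sufficiently long compact \gtmfd{} with bounded geometry, and with
volume at most a fixed multiple of its diameter, is a mapping torus or a gluing.
The gluing data are unique up to isomorphism. The gluing map becomes an open
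embedding after dividing by an explicit group of mapping classes. For simply
connected twisted connected sums this group has infinite orbits, so the gluing
map itself is not injective.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian $7$-manifold has holonomy in $G_{2}$ when its metric comes from a
parallel $3$-form of a certain algebraic type, a torsion-free \gtstr. On a
compact manifold $M$ the isotopy classes of such forms make up a smooth moduli
space $\calm$, with the cohomology class as a local coordinate
(Joyce \cite{joyce}). Many of the known examples come from the construction of
Kovalev \cite{kovalev}, extended by Corti, Haskins, Nordstr\"om and Pacini
\cite{chnp}, which joins two asymptotically cylindrical \gtmfd s $M_{\pm}$ by a
long neck.

Nordstr\"om \cite[Theorem 2.3]{n2} turned this construction into a map
\[ Y : \calg \to \calm \]
on a moduli space of gluing data. He showed that $Y$ is a local diffeomorphism,
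giving the details when $b^{1}(M) = 0$, and used it to attach a boundary to
$\calm$. This does not say which \gtmfd s lie in the image. For instance, it
allows a sequence of torsion-free \gtstr s to split into $M_{+}$ and $M_{-}$ in
the limit although none of its terms is a gluing. Nor does it say when two sets
of data give the same manifold. For instantons on connected sums, both questions
are answered by Donaldson and Kronheimer \cite[\S 7.2]{dk}.

We answer both questions for \gtmfd s, with no condition on $b^{1}$.
Theorem \ref{imagethm} characterises the image. Apart from mapping tori, the
sequences obtained by stretching convergent gluing data are, up to subsequences,
exactly those whose diameter tends to infinity while the curvature, the inverse
injectivity radius and the ratio of volume to diameter stay bounded. No neck or
topological decomposition is assumed. Theorem \ref{fibrethm} shows that the glued
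manifold determines the data. It follows that $Y$ induces an open embedding of
$\calg/\Gamma$, where $\Gamma$ is the group of mapping classes of the pair of
halves that become trivial on $M$ (theorem \ref{embedthm}). One might hope that
$Y$ is already injective on $\calg$. Theorem \ref{infinitethm} shows that this
fails for every simply connected twisted connected sum. We do not describe
degenerations in which a half becomes singular or the cross-section collapses.

Kovalev and Nordstr\"om \cite{kn} showed that one of Joyce's manifolds can be
deformed to a gluing. Talbot \cite{talbot} carried the results of \cite{n2} over
to Calabi--Yau $3$-folds, and Langlais \cite{langlais} proved exponential
$C^{k}$ estimates for the glued structures. The closest result to theorem
\ref{imagethm} concerns non-compact manifolds. Yan and Zhu \cite{yz} prove that a
non-collapsed Ricci-flat manifold with linear volume growth converges
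exponentially to a cylinder, assuming local $L^{n/2}$ curvature bounds and an
integrable cross-section. We need a statement of that kind as one step, and
give a short proof special to $G_{2}$.

Our main tool is a local Torelli theorem whose radius does not shrink as the
neck grows (theorem \ref{torellithm}). The implicit function theorem does not
give this directly, because the Laplacian has small eigenvalues. Instead we
minimise a norm over the diffeomorphism orbit. The linear estimate needed is
proved by an energy iteration familiar from Saint-Venant's principle
\cite{toupin}. We also use Hitchin's observation \cite{hitchin} that stable
forms are locally determined by their periods.

Section \ref{setupsec} fixes notation and states the theorems. Section
\ref{estimatesec} contains the estimates. In section \ref{mapsec} we apply them
to the gluing map and prove theorem \ref{fibrethm}. Theorem \ref{imagethm} is
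proved in section \ref{necksec}, and the remaining two theorems in section
\ref{boundarysec}.

\section{Setup}
\label{setupsec}

\subsection{Preliminaries}

Our conventions are those of \cite{joyce} and \cite{n2}. A \gtmfd{} is a
connected $7$-manifold with a torsion-free \gtstr{} $\varphi$, meaning that
$\varphi$ and $\Theta(\varphi) = *_{\varphi}\varphi$ are closed. Its metric is
Ricci-flat. For any \gtstr{} $\varphi$ and small $3$-form $\eta$,
\begin{equation}
\label{thetaeq}
\Theta(\varphi + \eta) = \Theta(\varphi) +
*(\tfrac{4}{3}\pi_{1} + \pi_{7} - \pi_{27})\eta - F(\eta) ,
\end{equation}
where $F$ is a smooth pointwise function vanishing to second order at $0$
\cite[\S 10.3]{joyce}.

A Calabi--Yau structure $q = (\Omega, \omega)$ on a closed connected
$6$-manifold $X$ defines a torsion-free \gtstr{} $\Omega + dt \wedge \omega$ on
$X \times \bbr$, which we call a \emph{cylinder}. The $3$-form and its dual
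restrict to $\Omega$ and $\frac{1}{2}\omega^{2}$ on each slice. A structure on a
manifold with cylindrical ends is \emph{EAC} if it converges to a cylinder at
some rate $e^{-\mu t}$, with all derivatives. A diffeomorphism is EAC if it
converges in the same way to a map $(x,t) \mapsto (\Xi(x), t+h)$. Sequences of
EAC objects converge if their limits at infinity converge smoothly and the
remainders converge in $C^{\infty}$ with some fixed exponential weight.

\subsection{Gluing construction}

\begin{defn}
A set of \emph{gluing data} $\bd = (\varphi_{+}, \varphi_{-}, \Xi, L)$ consists
of one-ended EAC \gtmfd s $(M_{\pm}, \varphi_{\pm})$ asymptotic to
$\Omega_{\pm} \pm dt_{\pm} \wedge \omega_{\pm}$, a diffeomorphism $\Xi$ of the
cross-section $X$ with
$\Xi^{*}(\Omega_{-}, \omega_{-}) = (\Omega_{+}, \omega_{+})$, and a large number
$L$. A \emph{stretching sequence} is a sequence of data on fixed $M_{\pm}$ in
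which $\varphi_{\pm}$ and $\Xi$ converge and $L \to \infty$.
\end{defn}

In \cite{n2} the coordinates on $M_{-}$ are chosen so that $\Xi = \id$, and
$(\varphi_{+}, \varphi_{-})$ is then called a \emph{matching pair}. The map
\begin{equation}
\label{identeq}
(x, t_{+}) \mapsto (\Xi(x), 2L - t_{+})
\end{equation}
is an isomorphism between the two asymptotic cylinders. Using it to join the
sets $\{t_{\pm} \leq L\}$ gives a closed manifold $M(\bd)$. This consists of two
\emph{caps} $\{t_{\pm} \leq 0\}$ and a \emph{neck} $X \times [0, 2L]$ with
coordinate $t = t_{+}$. On each end, $\varphi_{\pm}$ differs from its limit by
$d\beta_{\pm}$, with $\beta_{\pm}$ exponentially decaying. Cutting off
$\beta_{\pm}$ over $L-2 \leq t_{\pm} \leq L-1$ gives a closed \gtstr{}
$\tv(\bd)$ on $M(\bd)$. Its class depends neither on the choice of $\beta_{\pm}$
nor on where we cut. For large $L$ there is a nearby torsion-free structure
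$Y(\bd)$ in this class, unique up to isotopy; see proposition \ref{existprop}
and theorem \ref{torellithm}.

An \emph{isomorphism} $\phi : \bd \to \bd'$ is an EAC diffeomorphism
$M_{+} \sqcup M_{-} \to M'_{+} \sqcup M'_{-}$ that preserves the \gtstr s and
whose asymptotic model respects the identifications \eqref{identeq}. It may
exchange the halves. Deforming $\phi$ to its model near $t_{\pm} = L$ gives a
diffeomorphism $\tilde\phi : M(\bd) \to M(\bd')$, the \emph{gluing} of $\phi$.
By the homotopy formula, this deformation changes the pulled-back $3$-forms by
$d$ of decaying forms supported in the ends. Hence
$\tilde\phi^{*}[\tv(\bd')] = [\tv(\bd)]$.

\subsection{Statement of results}

\begin{thm}
\label{imagethm}
Let $(N_{i}, \psi_{i})$ be a sequence of closed \gtmfd s. If one of the
following conditions holds, then all three hold along a subsequence.
\begin{enumerate}
\item Either $(N_{i}, \psi_{i})$ is isomorphic to $Y(\bd_{i})$ for a stretching
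sequence $\bd_{i}$, or it is the quotient of a cylinder $X \times \bbr$ by an
automorphism $(x,t) \mapsto (\Xi_{i}(x), t + L_{i})$, where the Calabi--Yau
structures converge and $L_{i} \to \infty$.
\item $\diam N_{i} \to \infty$, while the curvature, the inverse injectivity
radius and $\Vol N_{i}/\diam N_{i}$ are bounded.
\item The curvature is bounded, and for some choice of base points the
Gromov--Hausdorff limit is an EAC \gtmfd{} (possibly a cylinder).
\end{enumerate}
In the same sense, the first alternative in \textup{(1)} is equivalent to the
following condition, which involves no curvature bound.
\begin{enumerate}
\item[(4)] There are points $p_{i}^{\pm}$ with
$d(p_{i}^{+}, p_{i}^{-}) \to \infty$ at which the Gromov--Hausdorff limits are
one-ended EAC \gtmfd s.
\end{enumerate}
\end{thm}

Together with Cheeger's finiteness theorem \cite{cheeger}, which handles
sequences of bounded diameter, this gives a finiteness result with no diameter
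bound.

\begin{cor}
For each $B$, the closed \gtmfd s with $|Rm| \leq B$, injectivity radius at
least $1/B$ and $\Vol \leq B \diam$ have finitely many diffeomorphism types.
\end{cor}

\begin{thm}
\label{fibrethm}
Let $\bd_{i}$ and $\bd'_{i}$ be stretching sequences. For all large $i$, a
diffeomorphism $M(\bd_{i}) \to M(\bd'_{i})$ is isotopic to an isomorphism
$Y(\bd_{i}) \to Y(\bd'_{i})$ if and only if it is isotopic to the gluing of an
isomorphism $\bd_{i} \to \bd'_{i}$.
\end{thm}

Now fix $M_{\pm}$ and take $\Xi = \id$. The manifolds $M(L)$ for different $L$
are identified with a single manifold $M$ by stretching the neck. Let
$\calx_{y}$ be the space of matching pairs. Let $\cald^{\#}$ be the group of
orientation-preserving EAC diffeomorphisms of $M_{+} \sqcup M_{-}$ whose two
asymptotic models $(\Xi_{\pm}, h_{\pm})$ have $\Xi_{+} = \Xi_{-}$. It acts on
$\calx_{y} \times \bbr$ by pull-back and
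$L \mapsto L - \frac{1}{2}(h_{+} + h_{-})$, and its identity component is the
group $\cald_{y}$ of \cite{n2}. Put $\calb = \calx_{y}/\cald_{y}$. Gluing defines
a homomorphism of mapping class groups, and we set
\[ \Gamma = \ker\bigl(\pi_{0}\cald^{\#} \to \pi_{0}\Diff(M)\bigr) . \]
A \emph{neighbourhood of infinity} is an open subset of
$(\calx_{y} \times \bbr)/\cald_{y}$ that contains all points with $L$ large,
locally uniformly over $\calb$.

\begin{thm}
\label{embedthm}
There is a neighbourhood of infinity $\calg$ such that $Y : \calg \to \calm$ is
a local diffeomorphism, and two points of $\calg$ have the same image if and
only if they lie in the same $\Gamma$-orbit. Thus $Y$ induces an open embedding
$\calg/\Gamma \to \calm$.
\end{thm}

\begin{thm}
\label{infinitethm}
Suppose that $X$ is the product of $T^{2}$ and a K3 surface and that $M$ is
simply connected, as for the twisted connected sums of \cite{chnp}. Then every
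$\Gamma$-orbit in $\calb$ is infinite. In particular, $Y$ is not injective on
any neighbourhood of infinity.
\end{thm}

\section{Estimates independent of the neck length}
\label{estimatesec}

\subsection{Projection to exact forms}

Fix $M_{\pm}$. Give $M(L)$ a reference metric which is a fixed product on the
neck and is independent of $L$ on the caps. Cut $M(L)$ into \emph{cells}
$Z_{0}, \dots, Z_{n}$, where $n = \lfloor 2L \rfloor - 1$,
$Z_{j} = X \times [j, j+1]$ for $0 < j < n$, and $Z_{0}$, $Z_{n}$ are the two
remaining pieces. Set
\[ \norm{\alpha}_{0} = \max_{j} \norm{\alpha}_{L^{2}(Z_{j})} , \qquad
\norm{\alpha}_{k} = \max_{j} \norm{\alpha}_{W^{k,8}(Z_{j})} \quad (k \geq 1) . \]
For $k \geq 1$, $\norm{\cdot}_{k}$ is an algebra norm up to a constant, and it
controls the $C^{k-1}$ norm. We call a smooth metric $g$ \emph{$k$-bounded} if
$\norm{g}_{k}$ and $\sup|g^{-1}|$ are at most some given constant. Constants $C$
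may depend on this bound, but never on $L$.

These conventions also cover a stretching sequence. We change coordinates on
$M_{-}$ so that $\Xi_{i} \to \id$, and identify $M(\bd_{i})$ with $M(L_{i})$ by
a small isotopy. The metrics of $\tv(\bd_{i})$ are then $k$-bounded for each $k$.

Every class in $H^{4}(M)$ has a representative which on the neck is pulled back
from $X$, and so is bounded independently of $L$. By Poincar\'e duality, closed
$3$-forms on $M(L)$ satisfy
\begin{equation}
\label{classeq}
|[\alpha]| \leq C\norm{\alpha}_{L^{1}}
\end{equation}
for a fixed norm on $H^{3}(M)$. The Mayer--Vietoris map
$\delta : H^{2}(X) \to H^{3}(M)$ is $[\tau] \mapsto [d\rho \wedge \tau]$, where
$\rho(t)$ is any function that goes from $0$ to $1$ inside the neck.

\begin{lem}
\label{projlem}
Let $k \geq 1$, and let $\Pi$ be the $L^{2}$-orthogonal projection to exact
$3$-forms for a $k$-bounded metric on $M(L)$. Then
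$\norm{\Pi\alpha}_{k} \leq C\norm{\alpha}_{k}$.
\end{lem}

\begin{proof}
Let $\zeta = \Pi\alpha$. Since $d\zeta = 0$ and $d^{*}\zeta = d^{*}\alpha$,
interior elliptic estimates give
$\norm{\zeta}_{k} \leq C(\norm{\alpha}_{k} + \norm{\zeta}_{0})$. It is therefore
enough to prove $\norm{\zeta}_{0} \leq C\norm{\alpha}_{0}$.

Fix $j$, and let $E_{m}$ be the integral of $|\zeta|^{2}$ over the cells
$Z_{j'}$ with $|j'-j| \leq m$. On each cell of the neck, $\zeta$ has a primitive
whose $L^{2}$ norm is at most $C$ times that of $\zeta$ on the cell. For
$m \geq 1$, cut off these primitives in $Z_{j-m}$ and $Z_{j+m}$. This gives a
closed form $\zeta_{m}$ which equals $\zeta$ between the two cells and vanishes
beyond them. (If $j-m \leq 0$ or $j+m \geq n$ we make no cut on that side.) Then
\begin{equation}
\label{energyeq}
\langle \zeta, \zeta_{m} \rangle \geq E_{m-1} - C(E_{m} - E_{m-1}) .
\end{equation}

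If we cut off a global primitive of $\zeta$ instead, we get an exact form that
differs from $\zeta_{m}$ only inside the two cells. So $[\zeta_{m}]$ lies in
$\im\delta$, and by \eqref{classeq} its size is at most $Cm\norm{\zeta}_{0}$.
Represent it by $\kappa = d\rho \wedge \tau$ with $|d\rho| \leq 1/L$ and
$\sup|\tau| \leq Cm\norm{\zeta}_{0}$. Then
\[ \norm{\kappa}_{L^{2}} \leq CmL^{-1/2}\norm{\zeta}_{0} , \qquad
\norm{\zeta - \alpha}_{L^{2}} \leq \norm{\alpha}_{L^{2}}
\leq CL^{1/2}\norm{\alpha}_{0} . \]
As $\zeta_{m} - \kappa$ is exact, it is orthogonal to $\zeta - \alpha$, and
\[ \langle \zeta, \zeta_{m} \rangle = \langle \alpha, \zeta_{m} \rangle +
\langle \zeta - \alpha, \kappa \rangle
\leq Cm\norm{\alpha}_{0}\norm{\zeta}_{0} . \]
With \eqref{energyeq} this gives
$E_{m-1} \leq \theta E_{m} + Cm\norm{\alpha}_{0}\norm{\zeta}_{0}$ for some
$\theta < 1$ independent of $L$. The sequence $E_{m}$ is eventually constant, so
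iteration yields $E_{0} \leq C\norm{\alpha}_{0}\norm{\zeta}_{0}$. Now take the
maximum over $j$.
\end{proof}

\begin{rmk}
\label{oneformrmk}
The same proof bounds the projection to exact $1$-forms on $X \times [a,b]$ in
the norm $\norm{\cdot}_{0}$, uniformly in the length. In that case $\zeta_{m}$
is itself exact, and we take $\kappa = 0$.
\end{rmk}

\subsection{Existence}

The next result is known \cite{kovalev, langlais}. We include a proof because we
need the constants to be locally uniform in the data.

\begin{prop}
\label{existprop}
For large $L$, locally uniformly in the other data, there is a torsion-free
\gtstr{} $Y(\bd)$ cohomologous to $\tv(\bd)$, depending continuously on $\bd$,
with $\norm{Y(\bd) - \tv(\bd)}_{4} \leq Ce^{-\mu L}$.
\end{prop}

\begin{proof}
We use \cite[Theorem 10.3.7]{joyce} in the following form. Let $\tv$ be a closed
\gtstr{} on a closed manifold, let $\sigma$ be a $3$-form with
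$d^{*}\sigma = d^{*}\tv$, and let $\zeta$ be an exact $3$-form. If $\sigma$ and
$\zeta$ are smaller in $C^{0}$ than a universal constant and
\begin{equation}
\label{joyceeq}
\zeta = \Pi\bigl(\sigma + \tfrac{1}{3}\langle \zeta, \tv \rangle \sigma
- {*F(\zeta)}\bigr) ,
\end{equation}
then $\tv + \zeta$ is torsion-free. Glue the forms $\Theta(\varphi_{\pm})$ to a
closed $4$-form, and let $*\sigma$ be $\Theta(\tv(\bd))$ minus this form. Then
$\norm{\sigma}_{4} \leq Ce^{-\mu L}$. By lemma \ref{projlem}, the right-hand side
of \eqref{joyceeq} is a contraction on a ball of radius $C'e^{-\mu L}$ when $L$
is large. The fixed point is continuous in the data, and is smooth by elliptic
regularity.
\end{proof}

\subsection{Uniqueness}

\begin{thm}
\label{torellithm}
There is $\epsilon > 0$, independent of $L$, with the following property. Let
$\varphi$ and $\psi$ be cohomologous torsion-free \gtstr s on $M(L)$, where the
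metric $g$ of $\varphi$ is $1$-bounded. If
$\norm{\psi - \varphi}_{1} < \epsilon$, then $\varphi = f^{*}\psi$ for a
diffeomorphism $f$ isotopic to the identity.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\eta$ be a small exact $3$-form of class $W^{1,8}$ with
$d\Theta(\varphi + \eta) = 0$. We claim that there is a $W^{2,8}$ vector field
$v$ with
\begin{equation}
\label{gaugeeq}
\norm{\eta - \lie_{v}\varphi}_{1} \leq C\norm{\eta}_{1}^{2} .
\end{equation}
The operator $v \mapsto \lie_{v}\varphi = d(v \ip \varphi)$ has injective
symbol. So $\eta = \lie_{v}\varphi + \zeta$ with $\zeta$ exact and
$\pi_{7}d^{*}\zeta = 0$. The Laplacian preserves types, so the coexact primitive
$\beta$ of $\zeta$ has type $14$. Differentiating
$\beta \wedge \Theta(\varphi) = 0$ and $\beta \wedge \varphi = \pm{*\beta}$ shows
that $\zeta$ has type $27$. The linear term of \eqref{thetaeq} sends
$\lie_{v}\varphi$ to the closed form $\lie_{v}\Theta(\varphi)$. Hence
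$d({*\zeta} + F(\eta)) = 0$, which means that $\zeta = -\Pi({*F(\eta)})$.
Lemma \ref{projlem} now gives \eqref{gaugeeq}.

\emph{Step 2.} We use a norm that is defined by the metric alone,
\[ \nu_{g}(\eta)^{8} = \sup_{x} \int \max\{2 - d_{g}(x,y), 0\}
\bigl(|\eta|^{8} + |\nabla\eta|^{8}\bigr)(y) \, d\mathrm{vol}_{g}(y) . \]
It is uniformly equivalent to $\norm{\cdot}_{1}$, and for $g'$ close to $g$
\begin{equation}
\label{lipeq}
\nu_{g'}(\eta) \leq (1 + C\norm{g' - g}_{1})\,\nu_{g}(\eta) .
\end{equation}
Indeed, the pointwise norms and the volume form change by factors
$1 + O(\sup|g'-g|)$. The weight changes by $O(\sup|g'-g|)$, and only on a ball
of radius $3$. The change in $\nabla\eta$ is at most $C|\nabla g'|\sup|\eta|$.

Let $m \leq C\epsilon$ be the infimum of $\nu_{g}(f^{*}\psi - \varphi)$ over
$W^{2,8}$ diffeomorphisms $f$ isotopic to the identity. Along a minimising
sequence the maps are uniformly bi-Lipschitz. They are bounded in $W^{2,8}$ by
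the transformation law for Christoffel symbols. So a subsequence converges in
$C^{1}$, and weakly in $W^{2,8}$, to a diffeomorphism $f$ isotopic to the
identity. By lower semicontinuity $f$ attains the infimum. The form
$\eta = f^{*}\psi - \varphi$ satisfies the hypotheses of step 1.

\emph{Step 3.} Suppose that $m > 0$. By \eqref{gaugeeq} and approximation there
is a smooth $v$ with $\nu_{g}(\eta - \lie_{v}\varphi) \leq Cm^{2}$. In particular
$\norm{\lie_{v}g}_{1} \leq Cm$. Let $\Phi_{s}$ be the flow of $v$. For small
$s > 0$,
\[ f^{*}\psi - \Phi_{s}^{*}\varphi =
(1-s)\eta + s(\eta - \lie_{v}\varphi) + O(s^{2}) , \]
where the last term may depend on $v$ and $L$. Minimality, naturality of $\nu$
and \eqref{lipeq} give
\[ m \leq \nu_{g}(\Phi_{-s}^{*}f^{*}\psi - \varphi)
= \nu_{\Phi_{s}^{*}g}(f^{*}\psi - \Phi_{s}^{*}\varphi)
\leq (1 + Csm)\bigl((1-s)m + Csm^{2}\bigr) + O(s^{2}) . \]
Letting $s \to 0$ we find $m \leq Cm^{2}$, which is impossible if $\epsilon$ is
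small. So $f^{*}\psi = \varphi$, and $f$ is smooth because it is an isometry.
\end{proof}

\section{The gluing map}
\label{mapsec}

\subsection{Deformations of the halves}

Fix a matching pair $r_{0} = (\varphi_{+}, \varphi_{-})$ with limit
$q_{0} = (\Omega, \omega)$. Let $A^{m}_{\pm}$ be the image of the restriction
map $j_{\pm}^{*} : H^{m}(M_{\pm}) \to H^{m}(X)$. By duality, $A^{4}_{\pm}$ is the
annihilator of $A^{2}_{\pm}$. We use the following results of \cite{n1}, which
are collected in \cite[\S\S 4.2--4.3]{n2}.

\begin{enumerate}
\item[(D1)] There is a manifold $\calq \ni q_{0}$ of Calabi--Yau structures which
is a chart for their moduli space. Its tangent space at $q_{0}$ consists of the
pairs $(\sigma, \tau)$ of a harmonic $3$-form and a harmonic $2$-form with
$\sigma \wedge {*\Omega} = \tau \wedge \omega^{2}$ and
$\sigma \wedge \omega + \Omega \wedge \tau = 0$. The identity component $\bbt$ of
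the automorphism group is the same for all $q \in \calq$. It is a torus, whose
Lie algebra $\ft$ consists of the parallel vector fields.
\item[(D2)] There are manifolds $\calr_{\pm} \ni \varphi_{\pm}$ of torsion-free
EAC structures which are charts for the EAC moduli spaces. Taking the limit at
infinity is a submersion from $\calr_{\pm}$ onto the submanifold
$\calq_{\pm} \subseteq \calq$ defined by $[\Omega_{q}] \in A^{3}_{\pm}$ and
$[\omega_{q}^{2}] \in A^{4}_{\pm}$. On each fibre, the cohomology class is a local
diffeomorphism to a translate of $\ker j_{\pm}^{*} \subseteq H^{3}(M_{\pm})$.
\item[(D3)] The identity component of the automorphism group is the same for all
elements of $\calr_{\pm}$. The limits of its generating vector fields form a
subspace $\fa_{\pm} \subseteq \ft$, and
$\dim\fa_{\pm} = \dim A^{1}_{\pm} = \frac{1}{2}b^{1}(X)$.
\item[(D4)] A torsion-free structure close to an element of $\calq$ or
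$\calr_{\pm}$ is the pull-back of a nearby element by a diffeomorphism close to
the identity (EAC in the second case). A diffeomorphism of $X$ that is close to
$\bbt$ and takes one element of $\calq$ to another lies in $\bbt$.
\end{enumerate}

Identify $H^{2}(X)$ with the harmonic forms, so that
$H^{2}(X) = \bbr\omega \oplus (\ft \ip \Omega) \oplus H_{8}$, where $H_{8}$
consists of the primitive $(1,1)$-forms. Put $\fa = \fa_{+} + \fa_{-}$ and
$K = A^{2}_{+} + A^{2}_{-} = \ker\delta$. Let
$\calr \subseteq \calr_{+} \times \calr_{-}$ be the set of matching pairs, and let
$I$ be the image of $H^{3}(M)$ in $H^{3}(M_{+}) \oplus H^{3}(M_{-})$. The next
lemma refines \cite[Lemma 4.1 and Proposition 4.2]{n2}.

\begin{lem}
\label{tangentlem}
We have $K = (\fa \ip \Omega) \oplus K_{8}$ with $K_{8} \subseteq H_{8}$. Near
$r_{0}$ the set $\calr$ is a manifold, and the map $\calr \to I$ given by the
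classes of the two forms is a submersion. The variation of $\omega$ identifies
the kernel of its derivative with $H_{8} \cap K_{8}^{\perp}$.
\end{lem}

\begin{proof}
First note that
\begin{equation}
\label{contracteq}
[\xi \ip \Omega_{q}] \in A^{2}_{\pm} \quad \text{whenever }
\xi \in \fa_{\pm}, \; q \in \calq \text{ and } [\Omega_{q}] \in A^{3}_{\pm} .
\end{equation}
To see this, extend $[\Omega_{q}]$ to a bounded harmonic form on $M_{\pm}$. It is
invariant under the Killing field extending $\xi$, so its contraction with that
field is closed. The contraction restricts to $[\xi \ip \Omega_{q}]$, because
cohomologous $\bbt$-invariant forms have cohomologous contractions.

The space $A^{2}_{\pm}$ annihilates $[\omega^{2}]$ and
$A^{1}_{\pm} \wedge [\Omega]$, as these lie in $A^{4}_{\pm}$. So it has no
$\omega$-component, and its projection to $\ft \ip \Omega$ has dimension at most
$\frac{1}{2}b^{1}(X)$. By \eqref{contracteq} and (D3), this projection equals
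$\fa_{\pm} \ip \Omega$ and is contained in $A^{2}_{\pm}$. The splitting of $K$
follows.

By (D1), the map $q \mapsto [\Omega_{q}]$ is a submersion to $H^{3}(X)$, with
kernel $0 \oplus H_{8}$ at $q_{0}$. Let $\calq'$ be the preimage of
$A^{3}_{+} \cap A^{3}_{-}$. For $q \in \calq'$ near $q_{0}$, \eqref{contracteq}
and continuity give $K = [\fa \ip \Omega_{q}] \oplus K_{8}$. The form
$\omega_{q}^{2}$ annihilates the first summand for reasons of type. Hence
$\calq_{+} \cap \calq_{-}$ is the zero set of the map $\calq' \to K_{8}^{*}$
given by pairing with $[\omega_{q}^{2}]$. The derivative of this map along
$\tau \in H_{8}$ is
\[ k \mapsto 2\int_{X} \omega \wedge \tau \wedge k = -2\langle \tau, k \rangle . \]
So $\calq_{+} \cap \calq_{-}$ is a manifold, and it submerses to
$A^{3}_{+} \cap A^{3}_{-}$ with kernel $H_{8} \cap K_{8}^{\perp}$. The remaining
claims follow from (D2) and the Mayer--Vietoris sequence.
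\end{proof}

\subsection{Periods}

For $r \in \calr$ and $\xi \in \ft$, let $\bd(r, L, \xi)$ be the data
$(r, \exp(-\xi), L)$. There is a \emph{standard map}
$M(\bd(r, L, \xi)) \to M(\bd(r', L', \xi'))$ which is the identity on the caps
and on the neck is
\[ (x,t) \mapsto \exp(\rho(t)w)(x,t) , \qquad
w = 2(L'-L)\partial_{t} + \xi' - \xi . \]
Here $\rho$ goes from $0$ to $1$, and $1 + 2(L'-L)\dot\rho > 0$. These maps are
well defined and compatible with composition up to isotopy, so they identify all
the manifolds with $M$. A standard map pulls back a $w$-invariant form $\alpha$
on the neck to $\alpha + d\rho \wedge (w \ip \alpha)$. Computing the class of
$\tv$ with cut-offs next to the caps, we obtain
\begin{equation}
\label{periodeq}
P(r, L, \xi) := [\tv(\bd(r, L, \xi))]
= a(r) + \delta[2L\omega_{r} + \xi \ip \Omega_{r}] ,
\end{equation}
where $a : \calr \to H^{3}(M)$ is smooth. For $\xi = 0$ this is
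\cite[Proposition 3.2]{n2}. By \eqref{contracteq}, $P$ depends on $\xi$ only
modulo $\fa$. Let $W$ be a complement of $\fa$ in $\ft$.

Choose a splitting $H^{3}(M) = I \oplus \im\delta$, and let $\Lambda_{\ell}$ be
the linear map that divides the second component by $\ell$. On
$\calr \times \bbr \times W$ define
\[ P_{\ell}(r, \lambda, \xi) = \Lambda_{\ell}P(r, \ell\lambda, \ell\xi) ,
\qquad u_{0} = (r_{0}, 1, 0) . \]

\begin{prop}
\label{periodprop}
As $\ell \to \infty$, $P_{\ell}$ converges in $C^{1}$ near $u_{0}$ to a map
$P_{\infty}$. There is a neighbourhood of $u_{0}$ on which $P_{\ell}$ is an open
embedding for all large $\ell$. If $\ell_{i} \to \infty$ and
$c_{i} \to P_{\infty}(u_{0})$, then for large $i$ we have
$c_{i} = P_{\ell_{i}}(u_{i})$ with $u_{i} \to u_{0}$.
\end{prop}

\begin{proof}
By \eqref{periodeq}, the first component of the limit is the submersion of lemma
\ref{tangentlem}, and the second is
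$\delta[2\lambda\omega_{r} + \xi \ip \Omega_{r}]$. On the kernel of the derivative
of the first component, the derivative of the second is
\[ (H_{8} \cap K_{8}^{\perp}) \oplus \bbr \oplus W \to \im\delta , \qquad
(\tau, \dot\lambda, \dot\xi) \mapsto
\delta[2\tau + 2\dot\lambda\omega + \dot\xi \ip \Omega] . \]
This is an isomorphism, since the forms in brackets fill out a complement of
$K = \ker\delta$. So $DP_{\infty}$ is invertible at $u_{0}$, and the inverse
function theorem applies uniformly in large $\ell$.
\end{proof}

\subsection{Surjectivity near a matching pair}

\begin{prop}
\label{surjprop}
Let $L_{i} \to \infty$, and let $\psi_{i}$ be torsion-free \gtstr s on
$M(L_{i})$ with $\psi_{i} - \tv(\bd(r_{0}, L_{i}, 0)) \to 0$ in $C^{1}$. Then,
along a subsequence, $\psi_{i}$ is isomorphic to $Y(\bd_{i})$ for a stretching
sequence $\bd_{i}$.
\end{prop}

\begin{proof}
The $I$-component of $[\psi_{i}] - P(r_{0}, L_{i}, 0)$ tends to zero, since it is
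determined by restriction to the caps. The whole class is $o(L_{i})$ by
\eqref{classeq}. Hence $\Lambda_{L_{i}}[\psi_{i}] \to P_{\infty}(u_{0})$, and
proposition \ref{periodprop} gives
\[ [\psi_{i}] = P(r_{i}, L'_{i}, \xi_{i}) , \qquad r_{i} \to r_{0}, \quad
|L'_{i} - L_{i}| + |\xi_{i}| = o(L_{i}) . \]
As $\bbt$ is compact, we may assume that $\bd_{i} = \bd(r_{i}, L'_{i}, \xi_{i})$
is a stretching sequence. Let $S_{i} : M(L_{i}) \to M(\bd_{i})$ be a standard map
for which $\rho$ varies only on $[L_{i}/2, 3L_{i}/2]$, with first and second
derivatives $O(1/L_{i})$. Then $S_{i}^{*}Y(\bd_{i}) - \psi_{i}$ is exact, and it
tends to zero in $C^{1}$. Theorem \ref{torellithm} completes the proof.
\end{proof}

\subsection{Injectivity}

\begin{lem}
\label{isolem}
Let $\phi_{i}$ be isomorphisms between the terms of two convergent sequences of
one-ended EAC \gtstr s. Then the $\phi_{i}$ are EAC with uniform constants, and a
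subsequence converges. In particular their asymptotic shifts $h$ are bounded.
\end{lem}

\begin{proof}
The images of a base point stay in a compact set. Otherwise, in the limit, a
one-ended manifold would be isometric to a cylinder. So $t \circ \phi_{i} - t$ is
uniformly bounded, and so are the derivatives of $\phi_{i}$ of each order. Since
$\phi_{i}$ is an isometry, each curve $t \mapsto \phi_{i}(x,t)$ has acceleration
$O(e^{-\mu t})$ for the limiting product metric. The $\bbr$-component of its
velocity and the length of the $X$-component therefore converge at this rate.
Their limits are $1$ and $0$, because $t \circ \phi_{i} - t$ is bounded and the
speed tends to $1$. So $\phi_{i}$ converges exponentially in $C^{0}$ to a map
commuting with translations. By interpolation all derivatives converge too, at
any smaller rate. The limit is an isometry of cylinders, and hence has the form
$(\Xi(x), t+h)$. The last claims follow from the Arzel\`a--Ascoli theorem.
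\end{proof}

\begin{proof}[Proof of theorem \ref{fibrethm}]
Call a sequence of diffeomorphisms $f_{i} : M(\bd_{i}) \to M(\bd'_{i})$ an
\emph{almost isomorphism} if $f_{i}^{*}\tv(\bd'_{i}) - \tv(\bd_{i})$ is exact and
tends to zero in $C^{1}$. Such maps have bounded first and second derivatives,
so they can be composed and inverted. By lemma \ref{isolem}, gluings of
isomorphisms of data are almost isomorphisms. Proposition \ref{existprop} and
theorem \ref{torellithm} then give the `if' part.

Isomorphisms $Y(\bd_{i}) \to Y(\bd'_{i})$ are also almost isomorphisms. For the
converse it thus suffices to show that any almost isomorphism $f_{i}$ has a
subsequence isotopic to gluings of isomorphisms of data. In doing so we may
replace either sequence of data by an isomorphic stretching sequence.

\emph{The caps.} As in lemma \ref{isolem}, $f_{i}$ maps each cap to within
bounded distance of a cap. The two caps go to different ones, since they are far
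apart. After exchanging the halves of $\bd'_{i}$ if necessary, a subsequence of
$f_{i}$ converges in $C^{1}$ on compact subsets of $M_{\pm}$ to isomorphisms of
the limiting structures. These are EAC by lemma \ref{isolem}. Pulling back by
them, we may assume that both sequences of data converge to the same
$\varphi_{\pm}$, and that $f_{i} \to \id$ on compact subsets of $M_{\pm}$. Change
coordinates on $M_{-}$ so that $\Xi_{i} \to \id$. By (D4) we may assume that all
the structures lie in $\calr_{\pm}$, and that
$\bd_{i} = \bd(r_{i}, L_{i}, \xi_{i})$ with $r_{i} \to r_{0}$ and
$\xi_{i} \to 0$.

\emph{The neck.} Choose $R_{i} \to \infty$ so slowly that $f_{i}$ is $o(1)$-close
to the identity on $\{t_{\pm} \leq R_{i} + 1\}$. For
$R_{i} \leq s \leq 2L_{i} - R_{i}$, the restriction of $f_{i}$ to
$X \times [s-1, s+1]$ is $o(1)$-close in $C^{1}$ to an automorphism of the
cylinder of $q_{0}$. This holds uniformly in $s$, by the Arzel\`a--Ascoli
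theorem. The automorphisms for overlapping intervals are close to each other, and
the first is close to the identity. So we may take them to form a path
$\exp w_{i}(s)$ in the identity component $\bbt \times \bbr$, with
$w_{i}(R_{i}) = 0$ and $|\dot w_{i}| = o(1)$.

At the far end, $f_{i}$ is close to
$(x,t) \mapsto ((\Xi'_{i})^{-1}\Xi_{i}(x), t + 2L'_{i} - 2L_{i})$. Hence
$\Xi'_{i}$ is close to $\bbt$, and lies in $\bbt$ by (D4). After a small change
to the path we have $\bd'_{i} = \bd(r'_{i}, L'_{i}, \xi'_{i})$, where
$r'_{i} \to r_{0}$ and
\[ 2(L'_{i} - L_{i})\partial_{t} + \xi'_{i} - \xi_{i}
= w_{i}(2L_{i} - R_{i}) = o(L_{i}) . \]
Moreover, $f_{i}$ is $C^{1}$-close to the map given by $\exp w_{i}(t)$ on this
part of the neck and by the identity elsewhere. It is therefore isotopic to a
standard map.

\emph{The periods.} It follows that
$P(r_{i}, L_{i}, \xi_{i}) = P(r'_{i}, L'_{i}, \xi'_{i})$. Proposition
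\ref{periodprop} with $\ell = L_{i}$ gives $r_{i} = r'_{i}$, $L_{i} = L'_{i}$ and
$\xi'_{i} - \xi_{i} = \xi_{+} - \xi_{-}$ for some $\xi_{\pm} \in \fa_{\pm}$. By
(D3), the time-$s$ flows of the Killing fields on $M_{\pm}$ extending $\xi_{\pm}$
form an isomorphism
\[ \bd(r_{i}, L_{i}, \xi_{i}) \to
\bd(r_{i}, L_{i}, \xi_{i} + s(\xi_{+} - \xi_{-})) . \]
The gluings of these isomorphisms are continuous in $s$ and start at the
identity, so they are isotopic to standard maps. At $s = 1$ we obtain one that is
isotopic to $f_{i}$.
\end{proof}

\section{Pulling apart a long $G_{2}$-manifold}
\label{necksec}

We use two facts about pointed Gromov--Hausdorff limits of complete Ricci-flat
$7$-manifolds. A limit that contains a line splits isometrically as
$Z \times \bbr$ \cite{cc96}. If a limit is a smooth $7$-manifold, then the
convergence is smooth \cite[Theorem 7.3]{cc97}, and parallel $3$-forms converge
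along a subsequence. The second fact applies in particular when the curvature is
bounded and the unit balls at the base points do not collapse.

Throughout, $\calc$ is the cylinder $(X \times \bbr, \varphi_{\infty})$ of a
Calabi--Yau structure $q_{0} = (\Omega, \omega)$ on a closed manifold $X$.

\subsection{Propagation of necks}

Let $\gamma_{i} : [0, D_{i}] \to N_{i}$ be minimising unit-speed geodesics in
complete \gtmfd s $(N_{i}, \psi_{i})$. Call a sequence $s_{i}$ \emph{interior} if
both $s_{i}$ and $D_{i} - s_{i}$ tend to infinity. In a limit based at such points
$\gamma_{i}(s_{i})$, the geodesics converge to a line. Suppose that the limit at
one interior sequence $s_{i}^{0}$ is $\calc$, with $t$ increasing along the line.
Let $\Sigma_{i} \subset N_{i}$ be the embedded copy of $X$ near
$\gamma_{i}(s_{i}^{0})$ that the convergence provides.

\begin{prop}
\label{neckprop}
Every limit at an interior sequence is isomorphic to $\calc$, with $t$ increasing
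along the limiting line. The resulting embeddings of $X$ in $N_{i}$ are homotopic
to $\Sigma_{i}$.
\end{prop}

\begin{proof}
By (D1) and the hard Lefschetz theorem,
$q \mapsto ([\Omega_{q}], [\omega_{q}^{2}])$ is an immersion on $\calq$. So by
(D4) there is a $C^{\infty}$ neighbourhood $U$ of $q_{0}$ in which every
Calabi--Yau structure with the same two classes as $q_{0}$ is isotopic to
$q_{0}$.

Fix $k$ large and $\epsilon$ small. Call $s$ \emph{good} for $N_{i}$ if there is
an embedding $f : X \times [-1,1] \to N_{i}$, homotopic to $\Sigma_{i}$, such that
$\norm{f^{*}\psi_{i} - \varphi_{\infty}}_{C^{k}} < \epsilon$, the point
$\gamma_{i}(s)$ lies in $f(X \times (-\frac{1}{2}, \frac{1}{2}))$, and
$\dot\gamma_{i}(s)$ makes an angle less than $\pi/4$ with $f_{*}\partial_{t}$. This
is an open condition, and $s_{i}^{0}$ is good for large $i$.

Let $s_{i}$ be an interior sequence with each $s_{i}$ in the closure of the good
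set. Pass to a limit $Z \times \bbr$ at $\gamma_{i}(s_{i})$. The embeddings
converge to an open, locally isometric embedding of $X \times (-1,1)$, equipped
with a structure $\epsilon$-close to $\varphi_{\infty}$ in $C^{k-1}$. The
$\bbr$-coordinate of $Z \times \bbr$ pulls back to a function with parallel unit
gradient. For $\varphi_{\infty}$ itself the only such functions are
$\pm t + \text{const}$, because $X$ is compact. So if $\epsilon$ is small, our
function is close to $t + \text{const}$, and its level set through the base point
is a small graph over $X$. The image of this graph is open and closed in a slice
of $Z \times \bbr$. Thus $Z$ is a smooth manifold diffeomorphic to $X$, and the
convergence is smooth.

For suitable $k$ and $\epsilon$, the Calabi--Yau structure induced on the graph
lies in $U$. The forms $\psi_{i}$ and $\Theta(\psi_{i})$ are closed, and $f$ is
homotopic to $\Sigma_{i}$. So the two classes of this structure are the limits of
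the classes on $\Sigma_{i}$, namely $[\Omega]$ and $[\omega^{2}]$. The structure
is therefore isotopic to $q_{0}$. Hence the limit is $\calc$, with slices in the
required homotopy class, and $s_{i}$ is good for large $i$ in the subsequence.

Now let $s_{i}$ be any interior sequence. Suppose that for infinitely many $i$
some parameter between $s_{i}^{0}$ and $s_{i}$ is not good. The nearest such
parameters to $s_{i}^{0}$ form an interior sequence in the closure of the good
set, which contradicts what we have just shown. So $s_{i}$ is good for large $i$,
and the argument above applies to it.
\end{proof}

Local necks can be \emph{chained} into a long one in a standard way (compare
Hamilton \cite{hamilton}). Let $a_{i} < b_{i}$ be interior sequences. For each
integer $m \in [a_{i}, b_{i}]$, proposition \ref{neckprop} gives an embedding
$f_{m} : X \times [m-2, m+2] \to N_{i}$ that follows $\gamma_{i}$, with
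$f_{m}^{*}\psi_{i} - \varphi_{\infty} = o(1)$ in every $C^{k}$, uniformly in $m$.
Two consecutive embeddings converge to restrictions of two isomorphisms from
$\calc$ to the same limit. So $f_{m+1}^{-1}f_{m}$ is $o(1)$-close to an
automorphism of $\calc$. Composing $f_{m+1}$ with an automorphism does not change
its error. We can therefore arrange inductively that consecutive embeddings are
$o(1)$-close on their overlaps, and interpolate between them along short
geodesics.

The interpolation is local, so errors do not accumulate. We obtain a map
$f : X \times [a_{i}, b_{i}] \to N_{i}$ with
$f^{*}\psi_{i} - \varphi_{\infty} = o(1)$ in every $C^{k}$. Points with the same
image are a bounded distance apart, because $\gamma_{i}$ is minimising. On pieces
of bounded length $f$ is close to an embedding, so $f$ is injective. The same
construction applies to a ray in a fixed manifold along which all limits are
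$\calc$. There it gives a proper embedding of $X \times [0, \infty)$ on which the
error tends to zero at infinity.

\subsection{Exponential convergence}

\begin{prop}
\label{eacprop}
Let $\psi$ be a torsion-free \gtstr{} on $X \times [0, \infty)$ such that
$\psi - \varphi_{\infty}$ and all its derivatives tend to zero at infinity. Then
$\psi$ is EAC in suitable coordinates on the end, with limit isomorphic to
$\calc$.
\end{prop}

\begin{proof}
We first find a harmonic function close to $t$. Let $*$ and $*_{\infty}$ be the
Hodge stars of $\psi$ and $\varphi_{\infty}$, and put
$\alpha = {*{*_{\infty}dt}} - dt$. This form is small for large $t$, and
$dt + \alpha$ is coclosed. On $X \times [a,b]$, let $dw$ be the projection of
$\alpha$ to the exact forms. Then $t + w$ is harmonic. By remark
\ref{oneformrmk}, $\norm{dw}_{0}$ is small when $a$ is large, uniformly in $b$.
Let $b \to \infty$ and use interior estimates. We obtain a harmonic function $u$
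on the end such that $|du - dt|$ is small and all derivatives of $du$ are
bounded.

Let $v = \nabla u$ and $\zeta = \lie_{v}\psi = d(v \ip \psi)$. This form is the
action of the traceless symmetric tensor $\nabla^{2}u$ on $\psi$. So it has type
$27$, and $|\zeta|$ is a constant multiple of $|\nabla^{2}u|$. By
\eqref{thetaeq},
\[ {*\zeta} = -\lie_{v}\Theta(\psi) = -d(v \ip \Theta(\psi)) . \]
Thus both $\zeta$ and $*\zeta$ are exact. Define $E_{m}$ and $\zeta_{m}$ around
the cell $Z_{j}$ as in the proof of lemma \ref{projlem}, for $m \leq j - a - 2$.
Since $\zeta_{m}$ is closed with compact support, Stokes' theorem gives
$\langle \zeta, \zeta_{m} \rangle = 0$. Then \eqref{energyeq} gives
$E_{m-1} \leq \theta E_{m}$ with $\theta < 1$. As $E_{m} \leq Cm$, we conclude that
$E_{0} \leq Cj\theta^{j}$. Elliptic estimates for $d + d^{*}$ now show that
$\nabla^{2}u$ decays exponentially with all derivatives.

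In particular $|\nabla u|$ converges exponentially to a positive constant, which
we rescale to $1$. The level sets of $u$ far along the end are graphs over $X$.
The flow of $V = \nabla u/|\nabla u|^{2}$ from one of them gives new coordinates
on the end. In these, $\partial_{u}\psi = \lie_{V}\psi$ is linear in $\nabla V$,
and so decays exponentially with all covariant derivatives. Integrating in $u$,
we find that $\psi$ converges exponentially to a translation-invariant
torsion-free structure. In the limit $\partial_{u}$ is a unit normal to the
slices, so the limit is a cylinder. It is a pointed limit of $\psi$ along the end,
and hence isomorphic to $\calc$.
\end{proof}

\begin{rmk}
Suppose that a complete one-ended \gtmfd{} converges to a smooth cylinder with
compact cross-section along some sequence of points on a ray. Propositions
\ref{neckprop} and \ref{eacprop} show that it is EAC, with no assumption on the
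curvature. This gives the $G_{2}$ case of the uniqueness conjecture in
\cite[\S 1]{yz}, whose hypotheses place every point within bounded distance of a
ray.
\end{rmk}

\subsection{Proof of theorem \ref{imagethm}}

We pass to subsequences freely. Proposition \ref{existprop} makes $Y(\bd_{i})$
close to $\tv(\bd_{i})$ in $C^{3}$, so gluings satisfy (2) and (4). The mapping
tori in (1) clearly satisfy (2).

Assume (2), with $\Vol N_{i} \leq B\diam N_{i}$. Let $\gamma_{i}$ be a geodesic
realising the diameter $D_{i}$, and fix $r$. A point lies in
$B_{r}(\gamma_{i}(s))$ only for $s$ in an interval of length $2r$. Averaging over
the middle third of $\gamma_{i}$, we find $s_{i}$ there with
$\Vol B_{r}(\gamma_{i}(s_{i})) \leq 6Br$. The limit at $\gamma_{i}(s_{i})$ is a
smooth product $Z \times \bbr$. If $Z$ were non-compact it would contain a ray,
and the ball of radius $r$ would contain at least $cr^{2}$ disjoint unit balls,
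for an absolute constant $c > 0$. Their volumes are bounded below, so this is
impossible if $r$ was chosen large enough. Hence the limit is a cylinder, and (3)
holds.

Now assume (3) or (4). A diagonal argument gives points $o_{i}$ at which the limit
is a cylinder $\calc$. Let $\Sigma_{i}$ be the slice through $o_{i}$.

Suppose that $\Sigma_{i}$ does not separate $N_{i}$. The associated infinite
cyclic cover has two ends, so it is a cylinder with compact cross-section by the
splitting theorem \cite{cg}. The covering group is generated by a map
$(x,t) \mapsto (\Xi_{i}(x), t + L_{i})$. The neck around $o_{i}$ lifts to the
cover, so the cross-sections converge to $X$ and $L_{i} \to \infty$. This is the
second alternative in (1). It cannot occur under (4), since every limit is then a
cylinder.

Suppose from now on that $\Sigma_{i}$ separates. Let $y_{i}^{\pm}$ be points
farthest from $o_{i}$ on the two sides, and let $\gamma_{i}$ be a minimising
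geodesic from $y_{i}^{+}$ to $y_{i}^{-}$. It crosses $\Sigma_{i}$ at an interior
sequence $s_{i}^{0}$, so proposition \ref{neckprop} applies.

We claim that $N_{i}$ lies within bounded distance of $\gamma_{i}$. Suppose that
$e_{i} = d(z_{i}, \gamma_{i}) \to \infty$, and take a shortest path from $z_{i}$
to $\gamma_{i}$. It cannot end at an interior sequence, because all of $\calc$ is
within $\diam X$ of any line. So it ends within bounded distance of an endpoint,
say $y_{i}^{+}$. Put $R_{i} = \frac{1}{2}\min\{e_{i}, s_{i}^{0}\}$, and let $S_{i}$
be the slice through $\gamma_{i}(R_{i})$. It is homotopic to $\Sigma_{i}$, so it
separates $N_{i}$. It is crossed exactly once by $\gamma_{i}$, and it is missed by
the shortest path. Hence $z_{i}$ and $y_{i}^{+}$ lie on one side of $S_{i}$, and
$\Sigma_{i}$ lies on the other. Therefore
\[ d(z_{i}, o_{i}) \geq e_{i} + s_{i}^{0} - R_{i} - C , \qquad
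d(y_{i}^{+}, o_{i}) \leq s_{i}^{0} + C . \]
This contradicts the choice of $y_{i}^{+}$, and proves the claim.

Next, the limits $M_{\pm}$ at $y_{i}^{\pm}$ are smooth. Under (3) this follows
from the curvature bound, since proposition \ref{neckprop} and volume comparison
prevent collapse. Under (4), note that the limit is $\calc$ at any sequence of
points far from both $y_{i}^{+}$ and $y_{i}^{-}$. So one of the $p_{i}^{\pm}$ stays
near each of the $y_{i}^{\pm}$.

Each $M_{\pm}$ lies within bounded distance of a ray, and so has one end. By a
diagonal argument all limits along the ray are $\calc$. Chaining and proposition
\ref{eacprop} show that $(M_{\pm}, \varphi_{\pm})$ is EAC, with asymptotic
cylinder isomorphic to $\calc$.

Let $R_{i} \to \infty$ slowly. Smooth convergence gives embeddings of
$\{t_{\pm} \leq R_{i}\} \subset M_{\pm}$ in $N_{i}$ with error $o(1)$. Chain the
necks along $\gamma_{i}$, starting from the embedding of $M_{+}$. At the last
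step, the transition to the embedding of $M_{-}$ is close to an isomorphism
$(x, t_{+}) \mapsto (\Xi_{i}(x), 2L_{i} - t_{+})$ of the asymptotic cylinders. The
$\Xi_{i}$ are isometries between fixed compact manifolds, so we may assume that
they converge. After a change of coordinates on $M_{-}$ they converge to the
identity. Interpolating once more gives local diffeomorphisms
$f_{i} : M(L_{i}) \to N_{i}$ with
\[ f_{i}^{*}\psi_{i} - \tv(\varphi_{+}, \varphi_{-}, \id, L_{i}) \to 0
\quad \text{in } C^{1} . \]
Each $f_{i}$ is a covering map under which $y_{i}^{+}$ has one preimage, so it is
a diffeomorphism. Proposition \ref{surjprop} now gives the first alternative in
(1). \qed

\section{The boundary of the moduli space}
\label{boundarysec}

\subsection{The embedding}

\begin{proof}[Proof of theorem \ref{embedthm}]
We begin with charts. For small $\xi \in W$, pull back the second structure in
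$\bd(r, L, \xi)$ by the flow of a vector field that is supported in the end of
$M_{-}$ and equals $-\xi$ near infinity. This gives isomorphic data with
$\Xi = \id$, so $(r, L, \xi)$ determines a point of
$(\calx_{y} \times \bbr)/\cald_{y}$. The resulting map is open. Indeed, (D4) puts
any nearby matching pair in this form with a small $\xi \in \ft$, and (D3) removes
the $\fa$-component of $\xi$ as in the proof of theorem \ref{fibrethm}. By
proposition \ref{periodprop}, the $\cald_{y}$-invariant map $P$ is a local
diffeomorphism in $(r, L, \xi)$ for large $L$. So these parametrisations are
locally injective, and form a smooth atlas. The map $Y$ is continuous, and it
lifts $P$ along the local diffeomorphism $\calm \to H^{3}(M)$
\cite[Theorem 10.4.4]{joyce}. It is therefore a local diffeomorphism.

The space $\calb$ is second countable. So we can choose compact sets
$\calk_{1} \subseteq \calk_{2} \subseteq \cdots$ of matching pairs, each a finite
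union of closed coordinate balls, such that the open balls cover $\calb$. We
choose $L_{1} \leq L_{2} \leq \cdots$ inductively. We require that the preceding
paragraph apply on $\calk_{m} \times [L_{m}, \infty)$. We also require, for
\[ \bd \in \bigcup_{n \leq m} \calk_{n} \times [L_{n}, \infty) , \qquad
\bd' \in \calk_{m} \times [L_{m}, \infty) , \]
that $Y(\bd) = Y(\bd')$ in $\calm$ if and only if $\bd$ and $\bd'$ are
$\Gamma$-equivalent.

If no $L_{m}$ works, there are sequences of counterexamples with
$L' \to \infty$. In each counterexample exactly one of the two conditions holds.
If the images agree then so do their diameters. If the data are
$\Gamma$-equivalent then $L - L'$ is bounded, by lemma \ref{isolem}. In either
case $L \to \infty$ as well, and we can extract two stretching sequences. Theorem
\ref{fibrethm}, applied to the identity of $M$, says that the two conditions are
eventually equivalent. This is a contradiction.

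Finally, let $\calg$ be the union over $m$ of the images of the sets
$(\text{open balls of } \calk_{m}) \times (L_{m}, \infty)$.
\end{proof}

\begin{rmk}
In \cite[\S 5]{n2} the boundary attached to $\calm$ is a quotient $\hat\calb$ of
$\calb$, in which two points are identified when they cannot be separated by
their neighbourhoods in $\calm$. Theorem \ref{fibrethm} and lemma \ref{isolem}
show that $\hat\calb = \calb/\Gamma$. By theorem \ref{infinitethm}, the covering
$\calb \to \hat\calb$ has infinite degree for simply connected twisted connected
sums.
\end{rmk}

\subsection{Failure of injectivity}

A \emph{concordance} of $X$ is a diffeomorphism of $X \times [0,1]$ which is the
identity near $X \times \{0\}$ and is $\Xi \times \id$ near $X \times \{1\}$. We
then say that $\Xi$ is concordant to the identity. The following lemma is a
standard consequence of concordance theory; the case of tori is
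\cite[Theorem 4.1]{hatcher}.

\begin{lem}
\label{conclem}
The product $X$ of $T^{2}$ and a K3 surface has infinitely many isotopy classes of
diffeomorphisms concordant to the identity.
\end{lem}

\begin{proof}
Let $\calw$ be the group of isotopy classes of concordances, and let
$\pi = \pi_{1}X = \bbz^{2}$. In dimension at least $6$, Hatcher and Wagoner
\cite{hw}, with the correction of Igusa \cite{igusa}, give an exact sequence
\[ K_{3}(\bbz\pi) \to Wh_{1}^{+}(\pi; \bbz/2 \oplus \pi_{2}X) \to \calw
\to Wh_{2}(\pi) \to 0 , \]
compatible with replacing $X$ by $X \times [0,1]$. For $\pi = \bbz^{2}$ the first
group is finitely generated and $Wh_{2}(\pi) = 0$. The second group has a summand
$\bbz/2$ for each non-trivial element of $\pi$. So $\calw$ is abelian, and
$\calw/2\calw$ is infinite.

Hatcher's spectral sequence \cite[\S 2]{hatcher} gives an exact sequence
\[ \pi_{1}\widetilde{\Diff}(X) \to \calw/(1+\iota)\calw \to \pi_{0}\Diff(X) . \]
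Here $\widetilde{\Diff}$ denotes block diffeomorphisms, $\iota$ is an involution,
and the second map takes a concordance to $\Xi$. On $\calw/2\calw$ we have
$(1+\iota)^{2} = 0$, so the cokernel of $1+\iota$ there is infinite. Thus the
middle group is not finitely generated.

The first group, however, is finitely generated. It lies in an exact sequence
between the structure group of $X \times D^{2}$ relative to the boundary and the
fundamental group of the space of self-equivalences of $X$. The former is a
finitely generated abelian group by the surgery exact sequence, since the
$L$-groups of $\bbz[\bbz^{2}]$ are finitely generated \cite{wall}. So is the
latter, by obstruction theory, since the homotopy groups of $X$ are finitely
generated. Hence the image in $\pi_{0}\Diff(X)$ is infinite.
\end{proof}

\begin{proof}[Proof of theorem \ref{infinitethm}]
Take a concordance from the identity to $\Xi$. Define $\phi \in \cald^{\#}$ on
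each $M_{\pm}$ to be the identity on the cap, the concordance on
$0 \leq t_{\pm} \leq 1$, and $\Xi \times \id$ beyond. The gluing $\tilde\phi$ is the
double of the concordance, supported in the neck. Rotate the concordance about
its $\Xi$-end through a half-disc in $[0, 2L] \times [0,1]$, and extend by the
identity. This gives a concordance of $M$ from the identity to $\tilde\phi$. On a
simply connected closed manifold of dimension at least $5$, concordant
diffeomorphisms are isotopic (Cerf \cite{cerf}). So $\phi$ represents an element
of $\Gamma$.

Let a matching pair have limit $q$. If two such elements $\phi$, $\phi'$ send it to
the same point of $\calb$, then $\Xi^{*}q$ and $\Xi'^{*}q$ are isotopic. So $\Xi$
and $\Xi'$ differ, up to isotopy, by an automorphism of $q$. The automorphism group
of $q$ is compact, and therefore has finitely many components. By lemma
\ref{conclem} the orbit is infinite. Any two of its points have the same image
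under $Y$ for all large $L$, by theorem \ref{fibrethm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions
diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie},
Publ. Math. IH\'ES 39 (1970).

\bibitem{cheeger} J. Cheeger, \emph{Finiteness theorems for Riemannian manifolds},
Amer. J. Math. 92 (1970).

\bibitem{cc96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature
and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{cc97} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with
Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{cg} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds
of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{chnp} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini,
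\emph{$G_{2}$-manifolds and associative submanifolds via semi-Fano $3$-folds},
Duke Math. J. 164 (2015).

\bibitem{dk} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem{hamilton} R. S. Hamilton, \emph{Four-manifolds with positive isotropic
curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{hatcher} A. Hatcher, \emph{Concordance spaces, higher simple-homotopy
theory, and applications}, Proc. Sympos. Pure Math. 32, Part 1, AMS, 1978.

\bibitem{hw} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact
manifolds}, Ast\'erisque 6 (1973).

\bibitem{hitchin} N. Hitchin, \emph{The geometry of three-forms in six
dimensions}, J. Differential Geom. 55 (2000).

\bibitem{igusa} K. Igusa, \emph{What happens to Hatcher and Wagoner's formula for
$\pi_{0}C(M)$ when the first Postnikov invariant of $M$ is nontrivial?},
Lecture Notes in Math. 1046, Springer, 1984.

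\bibitem{joyce} D. D. Joyce, \emph{Compact manifolds with special holonomy},
Oxford University Press, 2000.

\bibitem{kovalev} A. Kovalev, \emph{Twisted connected sums and special Riemannian
holonomy}, J. Reine Angew. Math. 565 (2003).

\bibitem{kn} A. Kovalev and J. Nordstr\"om, \emph{Asymptotically cylindrical
$7$-manifolds of holonomy $G_{2}$ with applications to compact irreducible
$G_{2}$-manifolds}, Ann. Global Anal. Geom. 38 (2010).

\bibitem{langlais} T. Langlais, \emph{Analysis and spectral theory of
neck-stretching problems}, arXiv:2301.03513.

\bibitem{n1} J. Nordstr\"om, \emph{Deformations of asymptotically cylindrical
$G_{2}$-manifolds}, Math. Proc. Cambridge Philos. Soc. 145 (2008);
arXiv:0705.4444.

\bibitem{n2} J. Nordstr\"om, \emph{Deformations of glued $G_{2}$-manifolds},
Comm. Anal. Geom. 17 (2009); arXiv:0809.4055.

\bibitem{talbot} T. Talbot, \emph{Gluing and deformation of asymptotically
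cylindrical Calabi--Yau manifolds in complex dimension three}, arXiv:1703.09201.

\bibitem{toupin} R. A. Toupin, \emph{Saint-Venant's principle},
Arch. Rational Mech. Anal. 18 (1965).

\bibitem{wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed.,
AMS, 1999.

\bibitem{yz} Z. Yan and X. Zhu, \emph{Uniqueness of the asymptotic limits for
Ricci-flat manifolds with linear volume growth}, arXiv:2510.00420.

\end{thebibliography}

\end{document}
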